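# Hopf charge and quantized action of rogue waves in a resonant erbium-doped fiber system with higher-order effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized nonlinear Schrödinger and Maxwell–Bloch system with an arbitrary line shape. Regarded as a function of time, distance and atomic frequency, the Bloch vector of an $n$th-order rogue wave has Hopf charge $\pm n(n+1)/2$, and the $j$th Darboux step contributes exactly $\pm j$. This holds for all internal parameters under one explicit nondegeneracy condition. It covers plane-wave, multi-breather and periodic backgrounds. As a consequence, every such rogue wave completely reverses the Bloch vector of some atoms, and this survives every perturbation of pulse area less than $\pi$. On a plane wave of amplitude $d$, the action of the optical field is also quantized and equals $8\pi d$ times the Hopf charge.

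**Keywords:** Generalized nonlinear Schrödinger and Maxwell–Bloch system; Darboux transformation; Rogue waves; Hybrid solutions; Hopf invariant

## 1. Introduction

A pulse in an erbium-doped fiber is shaped by dispersion, by the nonlinearity of the glass, and by its coherent interaction with the dopant atoms. With fourth-order effects included, it obeys the generalized nonlinear Schrödinger and Maxwell–Bloch (GNLS-MB) system [1,2]. We allow inhomogeneous broadening, as in [3]:

$$
\begin{aligned}
E_z&=i(E_{tt}+2|E|^2E)+i\tau\big(E_{tttt}+8|E|^2E_{tt}+2E^2E^*_{tt}+6E^*E_t^2+4|E_t|^2E+6|E|^4E\big)+2\int p\,d\mu(\omega),\\
p_t&=2i\omega p+2E\eta,\qquad \eta_t=-(Ep^*+pE^*).
\end{aligned}\tag{1.1}
$$

Here $E(t,z)$ is the field envelope. The polarization $p$ and the inversion $\eta$ depend also on the atomic frequency $\omega\in\mathbb R$, and are normalized by $\eta^2+|p|^2=1$. The line shape $\mu$ is a finite signed measure. A point mass gives the system of [1], after $(p,\eta)$ is rescaled by its weight. Atoms outside the support of $\mu$ are probes, which respond to $E$ without acting on it. All solutions are smooth in $(t,z)$ and continuous in $\omega$.

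Zhang, Li and He [1] gave determinant formulas for the $n$th-order rogue waves of the sharp-line system. They analyzed the dark components $p,\eta$ at first order, and described higher orders and hybrid solutions through plots. Their split patterns consist of

$$N=n(n+1)/2$$

first-order waves.

For the NLS equation, general rogue waves were constructed in [4,5]. Their splitting has been established in large-parameter regimes by Yang and Yang [6] and by Lin and Ling [7]. Ankiewicz and Akhmediev [8] stated that the $j$th step of the construction adds $j$ elementary waves, and proposed a space-time integral to count them. Zhao et al. [9] associated monopoles with the complex zeros of the field and found an integral law numerically for $n\le10$. These works concern the optical field on a plane wave. Hopf textures of atoms imprinted by structured light beams, which is a different mechanism, were proposed in [10].

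We show that the triangular number is a homotopy invariant carried by the atoms. No parameter has to be large, and the wave need not split. The main result is Theorem 2, which gives the Hopf charge $\pm N$ on plane-wave, breather and periodic backgrounds. Theorem 3 is an equivalent count in terms of $E$ alone on a plane wave, so it applies directly to the sharp-line fiber. To our knowledge both laws are new. The loop-group form of the Darboux transformation and the topological tools are classical [11–13].

Section 2 sets up the one-fold Darboux transformation, and Section 3 constructs the rogue waves. Section 4 determines their far field. Sections 5 and 6 compute the Hopf charge and the action. Section 7 concludes.

## 2. Lax pair and the one-fold Darboux transformation

The Lax pair of (1.1) is $\Psi_t=U\Psi$, $\Psi_z=V\Psi$, where

$$
U=\begin{pmatrix}-i\lambda&E\\-E^*&i\lambda\end{pmatrix},\qquad
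V=V_{\rm pol}+i\int\frac{M\,d\mu(\omega)}{\lambda+\omega},\qquad
M=\begin{pmatrix}\eta&-p\\-p^*&-\eta\end{pmatrix}.
$$

The quartic polynomial $V_{\rm pol}$ is written out in [1, Section 2]. It is the polynomial part of $(8i\tau\lambda^4-2i\lambda^2)\mathcal R$, where $\mathcal R=\sigma_3+O(1/\lambda)$ is the unique formal series with $\mathcal R_t=[U,\mathcal R]$ and $\mathcal R^2=I$. The Bloch equations read $M_t=[U|_{\lambda=-\omega},M]$. We identify $M$ with a point of $S^2$.

Fix $\lambda_0$ with $d=\operatorname{Im}\lambda_0>0$, and put

$$w=-\frac{\lambda-\lambda_0}{\lambda-\lambda_0^*},\qquad 1+w=\frac{2id}{\lambda-\lambda_0^*}.$$

Let $P$ be the orthogonal projector onto a nonzero solution of the Lax pair at $\lambda_0$. The one-fold transformation is

$$
B=I-(1+w)P,\qquad E'=E+4dP_{12},\qquad M'=BMB^{-1}\big|_{\lambda=-\omega}.\tag{2.1}
$$

For real $\lambda$ we have $|w|=1$, so $B$ is unitary.

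We check that (2.1) is valid for every $\mu$. The matrix $B_zB^{-1}+BVB^{-1}$ is regular at $\lambda_0$, because $P_zP=(I-P)VP$ there. By symmetry it is regular at $\lambda_0^*$. Its difference from $V[E',M']$ is rational in $\lambda$, with possible poles only at these two points, since $B(\lambda)MB(\lambda)^{-1}-M'$ vanishes at $\lambda=-\omega$. The same reasoning for $U$ gives the formula for $E'$ and shows that $B\mathcal RB^{-1}$ is the series belonging to $E'$. Hence the difference vanishes at infinity. Having no poles, it is zero. Thus $(E',M')$ solves (1.1).

## 3. $n$-fold Darboux transformation and rogue waves

Let $\Lambda=\begin{pmatrix}0&-w\\1&0\end{pmatrix}$. We call $\lambda_0$ a *band edge* of a seed solution $(E,M)$ if, on a fixed disc around $w=0$, the Lax pair has a fundamental matrix

$$
C(t,z,w)\exp\big[(\alpha(w)t+\beta(w)z)\Lambda\big].\tag{3.1}
$$

Here $\alpha,\beta,C$ are analytic in $w$, and $C,C^{-1}$ are smooth in $(t,z)$ and uniformly bounded. Throughout, we assume the nondegeneracy condition

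$$
\varsigma:=\operatorname{sgn}\operatorname{Im}\big(\alpha(0)^*\beta(0)\big)\ne0.\tag{3.2}
$$

Choose any function $J(w)$ analytic at $0$; it contains the internal parameters. Put $s=\alpha t+\beta z+J$ and

$$
f_0=Ce^{s\Lambda}\begin{pmatrix}1\\0\end{pmatrix}=C\begin{pmatrix}\cos(\sqrt w\,s)\\ \sin(\sqrt w\,s)/\sqrt w\end{pmatrix}.
$$

Following [4], let $P_j$ be the orthogonal projector onto $f_{j-1}(0):=f_{j-1}|_{w=0}$, and define

$$
B_j=I-(1+w)P_j,\qquad f_j=w^{-1}B_jf_{j-1},\qquad T_n=B_n\cdots B_1.
$$

Each $f_j$ is analytic at $w=0$ and solves the transformed Lax pair. Also $P_jf_j(0)=-f_{j-1}(0)$, so $f_j(0)$ never vanishes. We obtain the globally smooth $n$th-order rogue wave

$$
E^{[n]}=E+4d\sum_{j=1}^n(P_j)_{12},\qquad M^{[n]}=T_nMT_n^{-1}\big|_{\lambda=-\omega}.\tag{3.3}
$$

Three classes of seeds have a band edge.

**Plane waves.** With $\rho=az+bt$ and $\delta=\omega-b/2$, take

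$$
E=de^{i\rho},\qquad p=\frac{iE}{\sqrt{\delta^2+d^2}},\qquad \eta=\frac{\delta}{\sqrt{\delta^2+d^2}},
$$

$$
a=\tau(b^4+6d^4-12b^2d^2)-b^2+2d^2+2\int\frac{d\mu}{\sqrt{\delta^2+d^2}}.
$$

The gauge $D=e^{i\rho\sigma_3/2}$ turns $U$ into the constant matrix $\widetilde U=\begin{pmatrix}-i\zeta&d\\-d&i\zeta\end{pmatrix}$, where $\zeta=\lambda+b/2$. It turns $V$ into $W\widetilde U$, where

$$
W=2\lambda-b+\tau\big[-8\lambda^3+4b\lambda^2+(4d^2-2b^2)\lambda+b^3-6bd^2\big]+\int\frac{d\mu}{(\lambda+\omega)\sqrt{\delta^2+d^2}}.
$$

Let $\lambda_0=-b/2+id$ and $e_\pm=(1,\pm1)^T/\sqrt2$. In the basis $(e_+,e_-)$, the matrix $\widetilde U$ equals $2d\Lambda/(1+w)$. So (3.1) holds with $C=D\,(e_+,e_-)$, $\alpha=2d/(1+w)$ and $\beta=\alpha W$. Therefore $\varsigma=\operatorname{sgn}\Gamma$, where

$$
\Gamma=\operatorname{Im}W(\lambda_0)=d\Big[2+12\tau(d^2-b^2)-\int\frac{d\mu}{(\delta^2+d^2)^{3/2}}\Big].\tag{3.4}
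$$

For $J=\alpha\sum J_k(\lambda-\lambda_0)^k$, the vector $f_0$ is a scalar multiple of the eigenfunction used in [1]. The monic polynomial $(\lambda-\lambda_0^*)^nT_n$ annihilates it to order $n$ at $\lambda_0$, and satisfies the conjugate condition at $\lambda_0^*$. These are the linear conditions solved by the determinants of [1, Theorem 2]. Thus (3.3) includes all those rogue waves.

**Multi-breathers.** Apply finitely many transformations (2.1) to the plane wave, at eigenvalues different from $\lambda_0$ in the upper half-plane. Their matrices and inverses are uniformly bounded near $\lambda_0$ and can be absorbed into $C$. The functions $\alpha,\beta$ do not change. The total Darboux matrix is fixed by its linear conditions, so the order of the steps is immaterial. Hence (3.3) gives the hybrid solutions of [1].

**Periodic travelling waves** (for NLS, see [14]). Suppose that, after a gauge $D$, the matrices $U,V$ depend only on $y=t-cz$ and have period $L$. Suppose also that the monodromy matrix $\mathcal M$ has $\operatorname{tr}\mathcal M=\pm2$ and $\partial_\lambda\operatorname{tr}\mathcal M\neq0$ at $\lambda_0$.

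Then $X=L^{-1}\log(\pm\mathcal M)$ is analytic and traceless, and $\det X=\alpha^2w$ with $\alpha(0)\ne0$. In particular $X(\lambda_0)\ne0$. In a basis $(v,Xv/\alpha)$ we have $X=\alpha\Lambda$. The generator of the $z$-flow at $y=0$ is traceless and commutes with $X$, so it is an analytic multiple of $X$. Floquet's theorem now gives (3.1).

## 4. Far field of the bright and dark rogue waves

Let $r=\sqrt{t^2+z^2}$ and $s_0=s|_{w=0}$. By (3.2), $|s_0|$ is comparable to $r$ for large $r$, and $s_0$ winds $\varsigma$ times around the origin along a large circle.

Let $c_1,c_2$ be the columns of $C|_{w=0}$. The Gram–Schmidt process gives a smooth orthonormal frame $u_0,u_1$ on $\mathbb R^2$ with

$$c_2=|c_2|u_0,\qquad c_1=|c_2|(\kappa u_1+\kappa'u_0),\qquad\kappa>0.$$

The functions $|c_2|^{\pm1}$, $\kappa^{\pm1}$ and $\kappa'$ are bounded. Set $u_{j+2}=u_j$ and $\kappa_j=\kappa^{(-1)^j}$.

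We use Lambert's continued fraction in the form

$$
R_0(x)=\sqrt x\cot\sqrt x,\qquad R_j(x)=2j+1-\frac{x}{R_{j+1}(x)}.
$$

Each $R_j$ is analytic at $0$, with $R_j(0)=2j+1$. Put $x=s_0^2w$, and restrict $x$ to a fixed small disc on which $R_0,\dots,R_n$ are analytic and nonzero. The estimates below are uniform on that disc as $r\to\infty$.

**Lemma 1.** For $0\le j\le n$ we have $f_j=F_j(x)\big(u_j+g_j(x)u_{j+1}\big)$, where, with $\varepsilon_j=g_j(0)$,

$$
\varepsilon_j=O(r^{-1}),\qquad g_j=\varepsilon_j+\frac{\kappa_j}{s_0}\big(R_j(x)-R_j(0)\big)+O(r^{-2}),\tag{4.1}
$$

$$
F_j(0)=a_j\,s_0^{\,j+1}\big(1+O(r^{-1})\big).\tag{4.2}
$$

Here $a_j(t,z)$ is real and has sign $(-1)^j$.

*Proof.* Since $w=O(r^{-2})$, we have $s/s_0=1+O(r^{-2})$ and $C=C|_{w=0}+O(r^{-2})$. Hence

$$
f_0=s_0\frac{\sin\sqrt x}{\sqrt x}\Big[c_2+\frac{R_0(x)}{s_0}c_1+O(r^{-2})\Big].
$$

This proves the case $j=0$, with $g_0=\kappa R_0/s_0+O(r^{-2})$.

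Assume the statement for $j$. Write $\varepsilon=\varepsilon_j$, $A=1+\varepsilon^*g_j$ and $h=(g_j-\varepsilon)/w$. Then

$$
f_j=\frac{F_j}{1+|\varepsilon|^2}\Big[A\,(u_j+\varepsilon u_{j+1})+wh\,(u_{j+1}-\varepsilon^*u_j)\Big].
$$

The factor $B_{j+1}$ multiplies the first vector by $-w$ and fixes the second. This gives the exact recursion

$$
F_{j+1}=F_j\,\frac{h-\varepsilon A}{1+|\varepsilon|^2},\qquad
g_{j+1}=-\varepsilon^*-\frac{(1+|\varepsilon|^2)A}{h-\varepsilon A}.
$$

The error term in (4.1) is analytic and vanishes at $x=0$. By the maximum principle, it remains $O(r^{-2})$ after division by $x$. Thus $h=-\kappa_js_0/R_{j+1}+O(1)$, while $A=1+O(r^{-2})$. It follows that

$$
g_{j+1}=-\varepsilon_j^*+\frac{\kappa_{j+1}}{s_0}R_{j+1}(x)+O(r^{-2}),\qquad a_{j+1}=-\frac{\kappa_ja_j}{2j+3}.\tag{4.3}
$$

This completes the induction. ∎

Let $\Pi_j$ be the projector onto $u_{j-1}$. Put $B_j^\infty=I-(1+w)\Pi_j$ and $T_n^\infty=B_n^\infty\cdots B_1^\infty$. Lemma 1 gives $P_j-\Pi_j=O(1/r)$. Since $\Pi_j+\Pi_{j+1}=I$, we have $B_{j+1}^\infty B_j^\infty=-wI$.

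By (3.1), $c_2$ solves the Lax pair at $\lambda_0$. So $B_1^\infty$ is itself a Darboux matrix. Using $|1+w|=O\big(1/(1+|\omega|)\big)$ at $\lambda=-\omega$, we arrive at the following theorem.

**Theorem 1.** Let $(E^\infty,M^\infty)$ be the seed if $n$ is even, and its one-fold transform by $c_2$ if $n$ is odd. Then, for every $J$,

$$
|E^{[n]}-E^\infty|\le\frac{\rm const}{1+r},\qquad
\|M^{[n]}-M^\infty\|+\|T_n-T_n^\infty\|_{\lambda=-\omega}\le\frac{\rm const}{(1+r)(1+|\omega|)}.
$$

For the plane wave, the background is $\big((-1)^nE,(-1)^np,\eta\big)$.

## 5. Hopf charge of rogue waves and hybrid solutions

Orient $\mathbb R^3$ by $dz\wedge dt\wedge d\omega$, which equals $dt\wedge dz\wedge d\lambda$ for $\lambda=-\omega$. Since $\mathbb R^3$ is contractible, there is a continuous $R:\mathbb R^3\to SU(2)$ with $M^\infty=R\sigma_3R^{-1}$.

Let $M$ now be any continuous Bloch field with $M\ne-M^\infty$ outside a compact set. Near infinity we can deform $R^{-1}MR$ to the constant $\sigma_3$ without meeting $-\sigma_3$. This produces a map $S^3\to S^2$. Its Hopf invariant is the *Hopf charge* $\mathcal H(M)$.

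Two choices of $R$ differ by a factor $e^{i\theta\sigma_3}$ with $\theta$ real and continuous, so they give the same charge. For smooth fields tending to $M^\infty$, the charge is the linking number of the preimages of two regular values [13].

Identify $SU(2)$ with the boundary of the unit ball in $\mathbb C^2$ through the first column. For continuous $G:\mathbb R^3\to SU(2)$ tending to $I$ at infinity, we need three facts.

* **(a)** Degrees add under pointwise multiplication.
* **(b)** Conjugation by a continuous $K:\mathbb R^3\to U(2)$ preserves the degree. Indeed, $K$ is homotopic to $I$, and $\|KGK^{-1}-I\|=\|G-I\|$ throughout the homotopy.
* **(c)** The map $G\sigma_3G^{-1}$ has Hopf invariant $\deg G$, because it is $G$ followed by the Hopf fibration.

Put $G_n=T_n(T_n^\infty)^{-1}$ at $\lambda=-\omega$. This matrix lies in $SU(2)$ and tends to $I$ at infinity by Theorem 1. Also $M^{[n]}=G_nM^\infty G_n^{-1}$. By (b) and (c),

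$$\mathcal H(M^{[n]})=\deg G_n.$$

Moreover,

$$G_j=\big[B_j(B_j^\infty)^{-1}\big]\,\big[B_j^\infty G_{j-1}(B_j^\infty)^{-1}\big].$$

So (a) and (b) give

$$
\mathcal H(M^{[n]})=\sum_{j=1}^n\deg\big[B_j(B_j^\infty)^{-1}\big].\tag{5.1}
$$

To compute the $j$th term, pass to the frame $(u_{j-1},u_j)$, as (b) permits. In this frame $P_j$ is the projector $P(\chi_j)$ onto $(\chi_j,1)^T$, where

$$
\chi_j=\frac{u_{j-1}^\dagger f_{j-1}(0)}{u_j^\dagger f_{j-1}(0)}\in\mathbb C\cup\{\infty\}.
$$

By (4.1), $\chi_j\to\infty$ as $r\to\infty$, so $\chi_j$ extends to a map $S^2\to S^2$. Its numerator and denominator never vanish together. Its degree, which is the signed count of its zeros, therefore equals the winding number of the numerator along a large circle. By (4.2),

$$
\deg\chi_j=\varsigma j.\tag{5.2}
$$

In the same frame, $B_j(B_j^\infty)^{-1}=\mathcal G(\chi_j,w)$, where

$$
\mathcal G(\chi,w)=\big[I-(1+w)P(\chi)\big]\operatorname{diag}(-w,1)^{-1},\qquad w=e^{i\varphi}.
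$$

This is the classical generator of $\pi_2(\Omega SU(2))$ [11]. We verify its degree, including the sign.

The map $\mathcal G$ equals $I$ when $\chi=\infty$ or $w=-1$. The equation $\mathcal G=-I$ means $I-(1+w)P(\chi)=\operatorname{diag}(w,-1)$. Comparing eigenvalues forces $w=1$, and then $\chi=0$. Near this point the first column of $\mathcal G$ is $(-1+i\varphi,\,2\chi^*)$ to first order.

At $(-1,0)\in S^3$, the coordinates $(-\operatorname{Im}Z_1,\operatorname{Re}Z_2,\operatorname{Im}Z_2)$ are positively oriented. Here they equal $(-\varphi,2\operatorname{Re}\chi,-2\operatorname{Im}\chi)$. Thus $\mathcal G$ has degree $+1$ in the coordinates $(\operatorname{Re}\chi,\operatorname{Im}\chi,\varphi)$.

As $\lambda$ traverses $\mathbb R$, the angle $\varphi$ increases from $-\pi$ to $\pi$. Hence the $j$th term of (5.1) is $\deg\chi_j$. This proves the main result.

**Theorem 2.** Let $\lambda_0$ be a band edge of a solution of (1.1), and assume (3.2). For every $n\ge1$ and every choice of the internal parameters, the rogue wave (3.3) has Hopf charge

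$$
\boxed{\ \mathcal H(M^{[n]})=\varsigma\,\frac{n(n+1)}2\ }
$$

relative to its background. The $j$th Darboux step contributes exactly $\varsigma j$.

For a single fixed $\omega$, the map $R^{-1}M^{[n]}R:S^2\to S^2$ lifts to $S^3$ and has degree zero. The charge therefore appears only when all frequencies are considered together. It has the following consequences for the dark components.

**Corollary 1.** Under the assumptions of Theorem 2:

1. There are points where the Bloch vector is completely reversed, that is, $M^{[n]}=-M^\infty$. All of them satisfy
$$|\omega+\operatorname{Re}\lambda_0|\le d\cot\frac{\pi}{4\lceil n/2\rceil}.$$
2. Let $e(t,z)$ be continuous, let $z\mapsto e(\cdot,z)$ be continuous into $L^1(\mathbb R)$, and suppose that
$$\Theta:=2\sup_z\int|e(t,z)|\,dt<\pi.$$
Let $\widehat M$ solve the Bloch equations driven by $E^{[n]}+e$, with $\widehat M-M^{[n]}\to0$ as $t\to-\infty$. Then $\mathcal H(\widehat M)=\varsigma N$, and $\widehat M$ also has reversal points.

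*Proof.* A map to $S^2$ that omits $-\sigma_3$ is null-homotopic, so reversal points exist. Each $B_j$ rotates the Bloch sphere through the angle $2\vartheta$, where $\cot\vartheta=|\omega+\operatorname{Re}\lambda_0|/d$. The matrix $T_n^\infty$ acts as one such rotation if $n$ is odd and trivially if $n$ is even. The angle between $M^{[n]}$ and $M^\infty$ is therefore at most $4\lceil n/2\rceil\vartheta$. Reversal requires this bound to be at least $\pi$, which proves (1).

For (2), drive the atoms with $E^{[n]}+\theta e$, where $0\le\theta\le1$. The responses form a continuous homotopy. The perturbation changes the angular velocity of the Bloch vector by at most $2|e|$. So each response stays within the angle $\Theta$ of $M^{[n]}$. By Theorem 1, the angle between $M^{[n]}$ and $M^\infty$ is less than $\pi-\Theta$ outside a fixed ball. No response equals $-M^\infty$ there, so the charge is constant along the homotopy. ∎

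The threshold in (2) does not depend on $n$, and the perturbed field need not solve any integrable equation.

Consider the example $d=1$, $b=2$, $\omega=\frac12$, $\eta=1$ of [1]. In our normalization, $\mu$ is a point mass of weight $-\sqrt5$. Formula (3.4) gives

$$\Gamma=\tfrac{18}{5}(1-10\tau).$$

The charge is $+N$ for $\tau<1/10$ and $-N$ for $\tau>1/10$. The value $\tau=1/10$, where the parallelogram area computed in [1] diverges, thus separates two topological classes at every order.

A hybrid solution with rogue order $n$ has charge $\varsigma N$ relative to its breather background, however the components overlap. In particular, the hybrid in [1] that displays a second-order central peak has $|\mathcal H|=1$.

## 6. Quantized action of the optical field

We now take the plane-wave seed. Put $q_j=e^{-i\rho}E^{[j]}$, $q=q_n$ and $q_\infty=(-1)^nd$. For fixed $t$, the curve $z\mapsto q(t,z)$ is a closed loop based at $q_\infty$. Define the action

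$$
\mathcal A=\int_{\mathbb R}\Big(\int_{\mathbb R}\operatorname{Im}(q^*q_z)\,dz\Big)dt.
$$

The inner integral is twice the signed area of the loop. It converges because $q$ is rational and bounded in $z$.

We compute the change of $\mathcal A$ in one step. The calculation rests on the known canonical character of Bäcklund transformations [15]. Let $\xi$ be the ratio of the first component of $D^{-1}f_{j-1}(0)$ to the second. Put

$$\nu=\frac{2\xi}{1+|\xi|^2},\qquad m=\frac{q_j+q_{j-1}}2.$$

By (2.1), $q_j=m+d\nu$ and $q_{j-1}=m-d\nu$. The $t$-equation of the Lax pair at $\lambda_0$ gives

$$
\xi_t=q_{j-1}+2d\xi+q_{j-1}^*\xi^2=m+m^*\xi^2.\tag{6.1}
$$

Since $\nu_z=2(\xi_z-\xi^2\xi_z^*)/(1+|\xi|^2)^2$, equation (6.1) yields

$$\operatorname{Im}(m^*\nu_z)=\frac{2\operatorname{Im}(\xi_t^*\xi_z)}{(1+|\xi|^2)^2}.$$

Consequently

$$
\begin{aligned}
\operatorname{Im}(q_j^*q_{j,z})-\operatorname{Im}(q_{j-1}^*q_{j-1,z})
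&=2d\operatorname{Im}(m^*\nu_z+\nu^*m_z)\\
&=8d\,\frac{\operatorname{Im}(\xi_t^*\xi_z)}{(1+|\xi|^2)^2}+2d\,\partial_z\operatorname{Im}(\nu^*m).
\end{aligned}\tag{6.2}
$$

The identity extends by continuity to points where $\xi=\infty$.

The last term integrates to zero in $z$, because $m\to0$ by Theorem 1. The fraction is the pullback by $\xi$ of an area form of total area $\pi$. It is absolutely integrable by the area formula, since a real rational map has a uniformly bounded number of preimages of regular values.

Finally, $\xi$ and $\chi_j$ differ by a constant Möbius transformation. So (5.2) shows that the $j$th step adds $8\pi d\varsigma j$ to the action. Summing over $j$ gives the following theorem.

**Theorem 3.** Every $n$th-order rogue wave of (1.1) on a plane wave with $\Gamma\ne0$ satisfies

$$
\boxed{\ \mathcal A=4\pi d\,n(n+1)\operatorname{sgn}\Gamma=8\pi d\,\mathcal H\ }.
$$

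Apart from its sign, the action is independent of $\tau$, $b$, the line shape and the internal parameters.

For example, take the Peregrine wave $q=-1+4(1+4iz)/(1+4t^2+16z^2)$. Its loops are ellipses of area $4\pi(1+4t^2)^{-3/2}$, which gives $\mathcal A=8\pi$.

Integrals such as $\iint(|q|^2-d^2)^2$ are not quantized for (1.1). At first order $q$ depends only on $s_0$, so this integral is proportional to $1/|\Gamma|$. For the pure NLS equation, however, Theorem 3 yields as a by-product the law found numerically for $n\le10$ in [9].

**Corollary 2.** If $\tau=0$, $\mu=0$ and $b=0$, then for all $n$ and all internal parameters

$$\iint|q_t|^2\,dt\,dz=\iint(|q|^2-d^2)^2\,dt\,dz=2\pi d\,n(n+1).$$

*Proof.* Here $\kappa=1$, $s_0=2d(t+2idz)+J(0)$, and $q_z=i\big(q_{tt}+2(|q|^2-d^2)q\big)$. By (4.3),

$$\operatorname{Im}\varepsilon_{j-1}=j^2\operatorname{Im}(1/s_0)+O(r^{-2}).$$

In the $j$th step, $\nu=(-1)^j(1+2i\operatorname{Im}\varepsilon_{j-1})+O(r^{-2})$. Since $\sum_{j=1}^n(-1)^jj^2=(-1)^nN$, we get

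$$
q=q_\infty\big[1+4iN\operatorname{Im}(1/s_0)\big]+O(r^{-2}).\tag{6.3}
$$

In particular, $|q|^2-d^2=O(r^{-2})$.

Equation (6.1) gives $\nu_t=2m(1-|\xi|^2)/(1+|\xi|^2)$, and $m$, $1-|\xi|^2$ and $\xi_t$ are all $O(1/r)$. Hence $q_t$ and $q_{tt}$ are $O(r^{-2})$, and so is $q_z$ by the equation.

The mass $\int(|q|^2-d^2)\,dt$ and the energy $\int\big[|q_t|^2-(|q|^2-d^2)^2\big]dt$ are conserved. Both tend to zero as $z\to\infty$, so both vanish. The equation then gives

$$\int\operatorname{Im}(q^*q_z)\,dt=\int(|q|^2-d^2)^2\,dt=\int|q_t|^2\,dt.$$

The function $\operatorname{Im}\big[(q^*-q_\infty)q_z\big]$ is $O(r^{-3})$. Integrating first in $z$ shows that its integral is $\mathcal A$. Integrating first in $t$ and using (6.3), we obtain

$$
\iint(|q|^2-d^2)^2\,dt\,dz=\mathcal A+\Big[q_\infty\int\operatorname{Im}q\,dt\Big]_{z=-\infty}^{z=+\infty}=8\pi dN-4\pi dN.\qquad∎
$$

## 7. Conclusion

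We extended the rogue waves of the GNLS-MB system to arbitrary line shapes and determined their topological charge at every order. The Bloch field has Hopf charge $\pm n(n+1)/2$ for fundamental, triangular, ring and all other patterns, as well as for hybrid solutions. The rule that the $j$th step adds $j$ elementary waves is the exact degree formula (5.2).

The charge forces complete reversal of some Bloch vectors, and it is stable under perturbations of pulse area less than $\pi$. On a plane wave, it can be read from the optical field through $\mathcal A=8\pi d\,\mathcal H$.

The charge does not count visible maxima, and we have not determined the isotopy types of the linked curves. The degenerate case in which (3.2) fails is also left open.
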